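\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[A short proof of a Miyaoka type inequality]
{A short proof of the Miyaoka type inequality for terminal threefolds
with nef anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Iwai, Jiang and Liu proved that a non-zero value of $c_1\cdot c_2$ on a terminal projective $3$-fold with nef anti-canonical divisor is at least $\frac1{252}$. Their bound rises to $\frac25$ when the anti-canonical divisor is not big, and to $\frac45$ when the $3$-fold is not rationally connected. We give a short proof of all three bounds. It needs no computer search, no general structure theorem for varieties with nef anti-canonical divisor, and no classification of groups acting on K3 surfaces.
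\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following question is due to Haidong Liu (see \cite[Question~1.1]{IJL}).

\begin{ques}\label{ques}
As $X$ runs over the terminal projective $n$-folds with $-K_X$ nef, do the positive values of $c_1(X)^{n-2}\cdot c_2(X)$ stay away from zero?
\end{ques}

Negative values are excluded by a theorem of Ou \cite{Ou}. Liu \cite{Liu} has recently strengthened this to $4c_1(X)^{n-2}\cdot c_2(X)\geq c_1(X)^n$, where the right-hand side vanishes unless $-K_X$ is big. For $n=3$, Iwai, Jiang and Liu answered Question~\ref{ques} with explicit constants. The purpose of this note is to simplify the proof of their theorem.

\begin{thm}[{\cite[Theorem~1.2]{IJL}}]\label{thm.main}
For a terminal projective $3$-fold $X$ with $-K_X$ nef and $c_1(X)\cdot c_2(X)\neq0$, we have
\begin{enumerate}
\item $c_1(X)\cdot c_2(X)\geq\frac1{252}$ in all cases;
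\item $c_1(X)\cdot c_2(X)\geq\frac25$ when $-K_X$ is not big;
\item $c_1(X)\cdot c_2(X)\geq\frac45$ when $X$ is not rationally connected.
\end{enumerate}
\end{thm}

The proof in \cite{IJL} has two halves. For rationally connected $X$, the possible baskets of singularities are enumerated by computer. The other $X$ are classified, by means of the structure theorems of Cao--H\"oring \cite{CH} and Matsumura--Wang \cite{MW}, the work of Bauer--Peternell \cite{BP} on smooth $3$-folds, the work of Mori--Prokhorov \cite{MP} on $\mathbb Q$-conic bundles, and Xiao's list \cite{Xiao} of symplectic group actions on K3 surfaces.

We keep the starting point of \cite{IJL}, which consists of Ou's inequality, Reid's formula, and the integrality condition that this formula imposes when $K_X^3=0$. The enumeration is replaced by two elementary lemmas (Lemmas~\ref{lem.252} and~\ref{lem.25}). The classification is replaced by the following weaker statement, which we prove directly from the minimal model program.

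\begin{thm}[Proposition~\ref{prop.conic} and Lemma~\ref{lem.pair}]\label{thm.pair}
Let $X$ be a $\mathbb Q$-factorial terminal projective $3$-fold with $-K_X$ nef, $K_X\not\equiv0$ and $\chi(\mathcal O_X)>0$. If $X$ is not rationally connected, then $\chi(\mathcal O_X)\leq2$, and the singular points of $X$ can be grouped into pairs of isomorphic cyclic quotient singularities.
\end{thm}

Thus the basket of such an $X$ consists of two equal halves. The lemma which gives $\frac25$ in (2) applies to each half, and this gives $\frac45$ in (3).

\begin{rem}
The closest precedent for our geometric argument is the work of Peternell--Serrano \cite[1.5--1.7]{PS} on the Albanese map. They use the conic bundle formula $f_*K^2\equiv-4K_S-\Delta$ to show that the discriminant curve $\Delta$ is empty, and they extend conic bundles across points by taking reflexive hulls. Both ideas are used in \S\ref{sec.nrc}. The local model in Lemma~\ref{lem.pair} is the toroidal germ of \cite[(1.1.1)]{MP}, and the base change in its proof is standard in that theory. For smooth K\"ahler $3$-folds, Matsumura--Wu \cite{MWu} also arrive at a toroidal $\mathbb Q$-conic bundle and show that the minimal model program has no birational step. They use the positivity of direct images for this, where we use the Hodge index theorem.
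\end{rem}

\begin{rem}
The bound in (3) is attained by a quotient of $\mathbb P^1\times(\text{K3 surface})$ by $\mathfrak A_5$, see \cite[\S6]{IJL}. We do not reprove the classification results of \cite{IJL}, nor its results on weak Fano varieties.
\end{rem}

All varieties are complex, and our terminology is that of \cite{KM}.

\section{Reid's formula and other known results}

Apart from the minimal model program for terminal $3$-folds and textbook material, we use the three theorems below.

Let $X$ be a terminal projective $3$-fold. Its singularities are isolated and rational. We have $c_1(X)\cdot c_2(X)=-\pi^*K_X\cdot c_2(W)$ for any resolution $\pi\colon W\to X$ which is an isomorphism over the smooth locus.

\begin{thm}[{\cite[Corollary~1.5]{Ou}}]\label{thm.ou}
If $X$ is $\mathbb Q$-factorial and $-K_X$ is nef, then $c_1(X)\cdot c_2(X)\geq0$.
\end{thm}

By a \emph{basket} we mean a finite multiset $B=\{(b_i,r_i)\}$ of pairs of coprime integers with $0<b_i\leq r_i/2$. The $r_i$ are its \emph{indices}. Reid attaches a basket to each terminal $3$-fold singularity, and a point of type $\frac1r(1,-1,\pm b)$ receives the single pair $(b,r)$. Let $B_X$ be the union of these baskets over the singular points of $X$.

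\begin{thm}[{\cite{Kaw}, \cite[10.3]{Reid}}]\label{thm.reid}
With sums taken over $B_X$,
\begin{align}
c_1(X)\cdot c_2(X)&=24\chi(\mathcal O_X)-\sum_i\Big(r_i-\frac1{r_i}\Big),\label{eq.c1c2}\\
\chi(\mathcal O_X(-K_X))&=-\frac12K_X^3+3\chi(\mathcal O_X)-\sum_i\frac{b_i(r_i-b_i)}{2r_i}.\label{eq.rr}
\end{align}
\end{thm}

\begin{thm}\label{thm.rc}
Let $V$ be a terminal projective variety.
\begin{enumerate}
\item \cite[IV.3.8]{Kol} If $V$ is rationally connected, then $\chi(\mathcal O_V)=1$.
\item \cite{Zhang} If $-K_V$ is nef and big, then $V$ is rationally connected.
\item \cite[Corollary~1.3]{GHS} If $V$ maps onto a rationally connected variety with rationally connected general fiber, then $V$ is rationally connected.
\end{enumerate}
\end{thm}

\section{Two inequalities for baskets}

Following \cite{CC}, for a basket $B=\{(b_i,r_i)\}$ we put
\[
\gamma=\gamma(B)=24-\sum_i\Big(r_i-\frac1{r_i}\Big).
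\]
Assume that $\gamma>0$. Let $\Lambda$ be the multiset of those indices which do not divide $12$. Each of them is $5$ or at least $7$. Put $s=\sum_{r\in\Lambda}r$ and $t=\sum_{r\in\Lambda}\frac1r$, and let $u\in\frac1{12}\mathbb Z$ be the sum of $r-\frac1r$ over the other indices. Then $\gamma=24-s+t-u$. Since $t\leq s/25$, we get
\begin{equation}\label{eq.s}
0\leq u<24-\tfrac{24}{25}s,\qquad\text{and so}\qquad s\leq24.
\end{equation}
Note also that the only sums of numbers $r-\frac1r$ $(r\geq2)$ which do not exceed $4$ are
\begin{equation}\label{eq.list}
0,\quad\tfrac32,\quad\tfrac83,\quad3,\quad\tfrac{15}4.
\end{equation}

\begin{lem}\label{lem.252}
If $\gamma(B)>0$, then $\gamma(B)\geq\frac1{252}$.
\end{lem}

\begin{proof}
\emph{Case 1: $s\geq21$.} By \eqref{eq.s}, $u$ occurs in \eqref{eq.list}, so the fractional part of $-u$ is $0$, $\frac14$, $\frac13$ or $\frac12$. If $|\Lambda|\leq3$, then
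\[
\tfrac1{24}\leq t\leq\max\big\{\tfrac25+\tfrac1{11},\ \tfrac15+\tfrac27\big\}<\tfrac12,
\]
as one sees by separating the case in which $5$ occurs twice. Hence the fractional part of $\gamma$ is at least $t\geq\frac1{24}$. If $|\Lambda|\geq4$, then $\Lambda$ is $\{5,5,7,7\}$ or $\{5,5,5,x\}$ with $x\leq9$, and the denominator of $\gamma$ is at most $4\cdot5\cdot9=180$.

\emph{Case 2: $s\leq20$.} As $12\gamma\equiv12t\pmod{\mathbb Z}$, it is enough to show that the fractional part of $12t$ is $0$ or at least $\frac1{21}$. If $\Lambda$ has no two distinct members, then the denominator of $t$ is at most $20$ and we are done. Otherwise $|\Lambda|\in\{2,3\}$.

If $|\Lambda|=3$, then $\Lambda$ is $\{5,5,x\}$ with $x=7,8,9,10$ or $\{5,7,x\}$ with $x=7,8$. The fractional parts are $\frac{18}{35},\frac3{10},\frac2{15},0$ and $\frac{29}{35},\frac{43}{70}$ respectively.

If $\Lambda=\{x,y\}$ with $x<y$, then $12t\geq\frac{48}{x+y}\geq2+\frac25$. We have $12t>3$ only if $x=5$ and $y\leq15$, in which case $12t\geq3+\frac15$, or if $x=7$ and $y\leq9$, in which case $12t\geq3+\frac1{21}$. Finally, $12t>4$ only if $\Lambda=\{5,7\}$, in which case $12t=4+\frac4{35}$.
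\end{proof}

\begin{lem}\label{lem.25}
If $\gamma(B)>0$ and $\sum_ib_i^2/r_i\in\mathbb Z$, then $\gamma(B)\geq\frac25$.
\end{lem}

\begin{proof}
Suppose that $0<\gamma<\frac25$. Let $p$ be any prime factor of the denominator of $\gamma$, and let $q$ be the largest power of $p$ dividing an index. By assumption,
\[
\gamma\equiv\sum_i\frac1{r_i}\equiv\sum_i\frac{1-b_i^2}{r_i}\pmod{\mathbb Z}.
\]
If $q$ divided $24$, every unit modulo $q$ would have square $1$, and each term of the last sum would have denominator prime to $p$. So $q\nmid24$.

Number the indices so that those divisible by $q$ are $r_1=qm_1,\dots,r_k=qm_k$. They lie in $\Lambda$, so $q(m_1+\dots+m_k)\leq24$ by \eqref{eq.s}. Multiplying the integer $\sum_ib_i^2/r_i$ by $q$, we obtain
\begin{equation}\label{eq.cong}
\frac{b_1^2}{m_1}+\dots+\frac{b_k^2}{m_k}\equiv0\pmod p,
\end{equation}
where each term is a unit modulo $p$. Thus $k\geq2$, and $q\in\{5,7,9,11\}$.

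Assume that $q\neq5$. Then either $(m_i)=(1,1)$, or $q=7$ and $(m_i)$ is $(1,2)$ or $(1,1,1)$ up to order. The first two options contradict \eqref{eq.cong}, because $-1$ is not a square modulo $3$, $7$ or $11$, and $-2$ is not a square modulo $7$. In the third, $\frac{24}7-\gamma$ occurs in \eqref{eq.list}, so $\gamma\geq\frac{24}7-3>\frac25$, again a contradiction.

Therefore $q=5$ for every choice of $p$, which forces $\gamma=\frac15$. It follows that $\sum_{i\leq k}1/m_i\equiv1\pmod5$. The tuples with $k\geq2$ and $\sum m_i\leq4$ are
\[
(1,1),\ (1,1,1),\ (1,1,1,1),\ (1,2),\ (1,1,2),\ (1,3),\ (2,2),
\]
and they give $\sum1/m_i\equiv2,3,4,4,0,3,1$ respectively. So $r_1=r_2=10$, and the sum of $r-\frac1r$ over the remaining indices is $24-\frac15-\frac{99}5=4$. But $4$ does not occur in \eqref{eq.list}.
\end{proof}

\section{The non-rationally connected case}\label{sec.nrc}

This section proves Theorem~\ref{thm.pair}. We first find a conic bundle structure on $X$, and then describe it near each fiber.

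\begin{prop}\label{prop.conic}
Let $X$ be a $\mathbb Q$-factorial terminal projective $3$-fold with $-K_X$ nef, $K_X\not\equiv0$ and $\chi(\mathcal O_X)>0$, which is not rationally connected. Then $\chi(\mathcal O_X)\leq2$, and there is a morphism $f\colon X\to S$ onto a projective surface with Du Val singularities such that
\begin{enumerate}
\item $-K_X$ is $f$-ample and all fibers of $f$ have dimension $1$;
\item away from finitely many points of $S$, $f$ is smooth with fibers $\mathbb P^1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a Mori fiber space.} Since $K_X$ is not pseudo-effective, a minimal model program $X\dashrightarrow V$ ends with a Mori fiber space $f\colon V\to S$. By relative Kawamata--Viehweg vanishing, $\chi(\mathcal O_S)=\chi(\mathcal O_V)=\chi(\mathcal O_X)>0$. By Theorem~\ref{thm.rc}(2)(3), $S$ is not rationally connected. Hence $S$ is neither a point nor a curve, and it is a non-rational surface. As for every $3$-fold Mori fiber space over a surface, the fibers of $f$ have dimension $1$ and $S$ has quotient singularities (see \cite[(1.5)]{PS}).

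The minimal resolution $\mu\colon S'\to S$ is a non-rational surface with $\chi(\mathcal O_{S'})=\chi(\mathcal O_S)>0$, so it is not ruled. Thus $K_{S'}$, and hence also $K_S$, is $\mathbb Q$-linearly equivalent to an effective divisor.

Take a projective common resolution $p\colon W\to X$, $q\colon W\to V$, and write
\[
N=-p^*K_X,\qquad M=-q^*K_V=N+E.
\]
Here $N$ is nef. By \cite[Lemma~3.38]{KM}, the $q$-exceptional $\mathbb Q$-divisor $E$ is effective, and it is zero only if the program has no birational step.

\emph{Step 2: restriction to a ruled surface.} Let $C\subset S$ be a general very ample curve. It avoids the singular points of $S$ and the images of those of $V$. By Bertini's theorem, $T=f^*C$ and $T'=q^*T$ are smooth surfaces. The general fiber of $T\to C$ is $\mathbb P^1$, so $T$ arises from a $\mathbb P^1$-bundle over $C$ by some number $d\geq0$ of blow-ups, and $K_{T/C}^2=-d$. Adjunction gives $K_V|_T=K_{T/C}+f^*(K_S|_C)$, whence
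\[
M^2\cdot T'=K_V^2\cdot T=-d-4K_S\cdot C.
\]
As $T\cap q(\Supp E)$ is finite, $E|_{T'}$ is exceptional over $T$. So it is orthogonal to $M|_{T'}$, and its square is negative unless $E|_{T'}=0$. We obtain
\[
0\leq N^2\cdot T'=-d-4K_S\cdot C+(E|_{T'})^2.
\]
None of the three terms on the right is positive, so they all vanish. In particular $M^2\cdot T'=0$. Each vanishing has a further consequence.

\begin{itemize}
\item Near $T$, the morphism $f$ is equidimensional between smooth varieties, hence flat. Since $d=0$, it is smooth along $T$. A closed subset of $S$ which misses the ample curve $C$ is finite, so $f$ is smooth away from finitely many points of $S$.
\item Since $K_S\cdot C=0$, we have $K_S\sim_{\mathbb Q}0$. Write $K_{S'}=\mu^*K_S-\Delta$ with $\Delta\geq0$. As $K_{S'}$ is $\mathbb Q$-effective, $\Delta=0$. So $S$ has Du Val singularities, $K_{S'}\equiv0$, and $\chi(\mathcal O_X)=\chi(\mathcal O_{S'})\leq1+h^0(K_{S'})\leq2$.
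\item Since $E|_{T'}=0$, the image of $\Supp E$ in $S$ misses $C$, so it is finite.
\end{itemize}

\emph{Step 3: $X=V$.} We claim that $M$ is nef. A curve $\Gamma\subset\Supp E$ maps to a point of $S$, so $M\cdot\Gamma\geq0$ because $-K_V$ is $f$-ample. For any other curve, $M\cdot\Gamma\geq N\cdot\Gamma\geq0$. This proves the claim, and Theorem~\ref{thm.rc}(2) now gives $M^3=0$.

For $m\gg0$, the divisor $M+mT'$ is the pullback of the ample divisor $-K_V+mT$. So $M+mT'\sim_{\mathbb Q}A+D$ with $A$ ample and $D$ effective. As $M$ and $N$ are nef and $M-N$ is effective,
\[
0=M^2\cdot(M+mT')\geq M^2\cdot A\geq M\cdot N\cdot A\geq N^2\cdot A\geq0.
\]
Thus the form $(x,y)\mapsto x\cdot y\cdot A$ vanishes on the span of $M$ and $N$ in $N^1(W)_{\mathbb R}$. By the Hodge index theorem this form has signature $(1,\rho(W)-1)$, so $M$ and $N$ are numerically proportional. Both have degree $2$ on a general fiber of $W\to S$, since that fiber misses $E$. Hence $E\equiv0$. As $E$ is effective, $E=0$ and $X=V$.
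\end{proof}

\begin{lem}\label{lem.pair}
Let $f\colon X\to S$ be as in Proposition~\ref{prop.conic}, and let $o\in S$. Then either $X$ is smooth along $f^{-1}(o)$, or it has exactly two singular points there, both of the same type $\frac1r(1,-1,b)$.
\end{lem}

\begin{proof}
Write an analytic neighborhood of $o$ as $U/G$, where $U\subset\mathbb C^2$ is a small ball and $G\subset\mathrm{SU}(2)$ is a finite, possibly trivial, group. It acts freely on $U^*=U\setminus\{0\}$. Let $Y$ be the normalization of the main component of $X\times_SU$, with projection $g\colon Y\to U$. Then $Y/G=f^{-1}(U/G)$, and $g$ is a $\mathbb P^1$-bundle over $U^*$. The quotient map is \'etale away from the curve $L=g^{-1}(0)$. So $-K_Y$ is the pullback of $-K_X$, and it is $g$-ample.

We show that $g$ is a $\mathbb P^1$-bundle over all of $U$. The sheaves $\mathcal E_m=(g_*\mathcal O_Y(-mK_Y))^{**}$ for $m=1,2$, and the kernel of the multiplication map $\Sym^2\mathcal E_1\to\mathcal E_2$, are reflexive on a smooth surface. After shrinking $U$ they are free. Here $\mathcal E_1$ has rank $3$ and the kernel has rank $1$. A generator of the kernel is a ternary quadratic form $Q$ with coefficients holomorphic on $U$. Over $U^*$, the relative anti-canonical embedding identifies $Y$ with
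\[
P=\{Q=0\}\subset\mathbb P^2\times U.
\]
The function $\det Q$ has no zero on $U^*$, hence none on $U$. So $P\to U$ is a $\mathbb P^1$-bundle. The normal spaces $Y$ and $P$ are isomorphic over $U$ away from subsets of codimension $2$, so they have the same relative anti-canonical algebra. Both $-K_Y$ and $-K_P$ are relatively ample, and therefore $Y\cong P$.

Now $Y$ is smooth, and $G$ acts freely away from $L\cong\mathbb P^1$. By purity of the branch locus, the singular points of $Y/G$ are exactly the images of the points with non-trivial stabilizer. They are isolated, so $G$ acts faithfully on $L$. A non-cyclic finite subgroup of $\mathrm{PGL}_2(\mathbb C)$ is dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, and so contains several involutions. But $\mathrm{SU}(2)$ contains only one. Hence $G$ is cyclic, say of order $r$.

If $r=1$, then $X$ is smooth along the fiber. If $r>1$, choose a generator acting on $U$ with weights $(1,-1)$. It has two fixed points on $L$, with tangent weights $b$ and $-b$ for some $b$ prime to $r$, and $G$ acts freely elsewhere. These give two singular points, of types $\frac1r(1,-1,b)$ and $\frac1r(1,-1,-b)$. Inverting the generator and swapping the first two coordinates identifies the two types.
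\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
A small $\mathbb Q$-factorialization of $X$ (see \cite[Theorem~6.25]{KM}) is terminal and crepant, and it is an isomorphism over the smooth locus. It therefore preserves $c_1\cdot c_2$ and all the hypotheses, and we may assume that $X$ is $\mathbb Q$-factorial. Then $c_1(X)\cdot c_2(X)>0$ by Theorem~\ref{thm.ou}. In particular $K_X\not\equiv0$, and $\chi(\mathcal O_X)>0$ by \eqref{eq.c1c2}.

Suppose first that $X$ is rationally connected. Then $\chi(\mathcal O_X)=1$, so $c_1(X)\cdot c_2(X)=\gamma(B_X)$, and Lemma~\ref{lem.252} gives (1). If $-K_X$ is not big, then $K_X^3=0$, and twice \eqref{eq.rr} shows that $\sum_{B_X}b_i^2/r_i\in\mathbb Z$. So Lemma~\ref{lem.25} gives (2).

Suppose now that $X$ is not rationally connected. It suffices to prove (3), which implies the other two bounds in this case. By Theorem~\ref{thm.pair}, $\chi(\mathcal O_X)\in\{1,2\}$ and $B_X$ consists of two copies of a basket $B$. By Theorem~\ref{thm.rc}(2), $K_X^3=0$. So \eqref{eq.rr} shows that
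\[
\sum_{B_X}\frac{b_i(r_i-b_i)}{2r_i}=\sum_{B}\Big(b_i-\frac{b_i^2}{r_i}\Big)
\]
is an integer. Let $B'=B$ if $\chi(\mathcal O_X)=2$, and let $B'$ be $B$ together with eight copies of $(1,2)$ if $\chi(\mathcal O_X)=1$. These eight pairs add $12$ to $\sum(r_i-\frac1{r_i})$ and $4$ to $\sum b_i^2/r_i$. In both cases, therefore, $\sum_{B'}b_i^2/r_i\in\mathbb Z$, and \eqref{eq.c1c2} reads
\[
c_1(X)\cdot c_2(X)=2\gamma(B').
\]
This number is positive, so it is at least $\frac45$ by Lemma~\ref{lem.25}.
\end{proof}

\end{document}
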